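\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[A characterization of toric steady states]{A characterization of toric steady states, with an optimal degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mass-action system has toric steady states if its steady state ideal is binomial and has real zeros. P\'erez Mill\'an, Dickenstein, Shiu, and Conradi found sufficient conditions for this property, expressed by linear algebra on monomial multiples of the steady state equations. We give conditions of the same kind that are necessary and sufficient, for every network and every choice of rate constants. Our main result bounds the degree of the required multipliers when a positive steady state exists. The bound is independent of the number of species, singly exponential in the rank of the network, and doubly exponential only in the codimension of the positive steady state locus. Both orders of growth are unavoidable. We also prove that deciding whether a system has toric steady states is EXPSPACE-complete, already for reversible bimolecular networks of deficiency one.
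\end{abstract}

\maketitle

\section{Introduction}

The steady states of a mass-action model are the solutions of a polynomial system, and for biochemical networks this system is usually too large to solve directly. Much more can be done when its equations generate a binomial ideal. Existence of a positive steady state is then a linear problem in logarithmic coordinates, and the positive steady states are parametrized by monomials. P\'erez Mill\'an, Dickenstein, Shiu, and Conradi \cite{PDSC} introduced the term \emph{toric steady states} for this situation. They proved that the ideal is binomial if the kernel of the coefficient matrix has a basis with disjoint supports, possibly after some monomial multiples of the equations have been adjoined \cite[Theorems 3.3, 3.8, and 3.19]{PDSC}. This condition is not necessary, and no bound on the monomials is given.

Here we modify the condition so that it becomes necessary and sufficient, and we determine how large the monomials have to be. The qualitative statement (Theorem~\ref{thm:binomial}) follows quickly from the theory of Eisenbud and Sturmfels \cite{ES}. The main result is quantitative (Theorem~\ref{thm:main}). Suppose that the network has rank $\rho$, that each complex has at most $\nu$ molecules, and that the system has toric steady states with a nonempty positive steady state locus of codimension $c$. Then $c\le\rho$, and multipliers of degree at most
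\[
2^{(4\rho\nu)^4\,2^{c}}
\]
certify binomiality, whatever the numbers of species and reactions.

This bound has the right shape. For fixed $\nu\ge4$, the best possible bound $D^*$ satisfies $\log\log D^*=\Theta(c+\log\rho)$, and for bimolecular networks of rank $\rho$ it satisfies $\log\log D^*=\Theta(\rho)$ (Corollary~\ref{cor:optimal}). A criterion of a different kind cannot be efficient either. Weakly reversible networks of deficiency zero always have toric steady states \cite{PDSC}, but for reversible bimolecular networks of deficiency one the property is EXPSPACE-complete (Theorem~\ref{thm:hard}). The hardness persists if one asks about all rate constants, or about some.

The closest earlier work is that of Conradi and Kahle \cite{CK}. They showed that the converse of \cite[Theorem 3.19]{PDSC} fails, and they gave a complete linear algebra test for homogeneous generators. For inhomogeneous generators, the usual case for reaction networks, they gave heuristics and raised the problem of selecting a suitable finite-dimensional space to work in. Theorems~\ref{thm:binomial} and~\ref{thm:main} provide such a space. General bounds for ideal membership are doubly exponential in the number of variables \cite{MM}, and their refinements are doubly exponential in the dimension of the ideal \cite{MR}. The existence of some bound independent of the number of variables follows from the work of Ananyan and Hochster \cite{AH}, but we do not know how to obtain a doubly exponential one in that way.

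Several related properties are easier to test. Grigoriev \emph{et al.}\ \cite{GIRSW} recognize toricity of the steady state variety, as a set, in singly exponential time. Rahkooy, Radulescu, and Sturm \cite{RRS} test in polynomial time a version of binomiality for reversible networks in which the rate constants are ring variables. Feliu and Henriksson \cite{FH} characterize invariance of the positive steady states under a torus, and give necessary conditions and sufficient conditions for a monomial parametrization. Throughout this paper we keep the original definition of \cite{PDSC}.

Section~\ref{sec:crn} fixes notation and lists the results that we quote. The criterion and the main theorem appear in Section~\ref{sec:criterion}, and the degree bound is proved in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains the lower bounds.

\section{Chemical reaction network theory}\label{sec:crn}

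\subsection{Chemical reaction systems and their steady states}
Write $\N=\{0,1,2,\dots\}$, and let $|y|$ denote the coordinate sum, or \emph{size}, of $y\in\N^s$. A \emph{network} on $s$ species is a directed graph whose vertices are distinct vectors $y_1,\dots,y_m\in\N^s$, the \emph{complexes}. Its edges are the \emph{reactions}. Positive rate constants $\kappa_{ij}$ on the edges define the \emph{chemical reaction system}
\[
\frac{dx}{dt}=\sum_{y_i\to y_j}\kappa_{ij}\,x^{y_i}(y_j-y_i)=\Sigma\,\Psi(x),
\qquad \Psi(x)=(x^{y_1},\dots,x^{y_m})^t,
\]
where $\Sigma$ is a real $s\times m$ matrix. The entries $f_1,\dots,f_s$ of $\Sigma\Psi$ generate the \emph{steady state ideal} $J\subseteq\R[x]$. A \emph{binomial} is a polynomial with at most two terms, and it is \emph{pure} if it has the form $x^u-x^v$ with $u\ne v$. The system has \emph{toric steady states} if $J$ is generated by binomials and has a real zero.

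The \emph{rank} $\rho$ of the network is the dimension of the span of its reaction vectors $y_j-y_i$. Thus $f_1,\dots,f_s$ span a space of dimension at most $\rho$. The \emph{molecularity} is $\nu=\max_i|y_i|$, and the network is \emph{bimolecular} if $\nu\le2$. The \emph{deficiency} is $m-l-\rho$, where $l$ is the number of connected components. A network is \emph{reversible} if the reverse of each reaction is a reaction. It is \emph{conservative} if some positive vector is orthogonal to all reaction vectors.

\subsection{Presentations}\label{sec:presentations}
A \emph{presentation} is a finite list of relations $u_j\sim v_j$ between vectors in $\N^s$. Its graph $\Gamma$ has vertex set $\N^s$ and, for each $\alpha\in\N^s$ and each $j$, an edge $(\alpha,j)$ from $\alpha+v_j$ to $\alpha+u_j$. Walks may use edges in either direction. If $w$ and $w'$ are connected, then $x^w-x^{w'}$ lies in the ideal generated by the $x^{u_j}-x^{v_j}$. We say that $w_0$ \emph{covers} $w_1$ if $w_0$ is connected to some $w\ge w_1$.

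\subsection{Quoted results}
\begin{enumerate}
\item[(Q1)] Reduced Gr\"obner bases of a binomial ideal consist of binomials, and the normal form of a monomial is a scalar multiple of a monomial \cite[Proposition 1.1]{ES}.
\item[(Q2)] (Effective Nullstellensatz \cite{Kol,Jel}.) Let $e\ge3$. If $p_1,\dots,p_k\in\C[x_1,\dots,x_n]$ have degree at most $e$ and no common zero, then $1=\sum r_ip_i$ with $\deg r_i\le2e^{\min(k,n)}$.
\item[(Q3)] (Steinitz lemma \cite{GS}.) In a real normed space of dimension at most $c$, finitely many vectors of norm at most $1$ and sum $0$ can be ordered so that all partial sums have norm at most $c$.
\item[(Q4)] Deciding whether $w_0$ covers $w_1$ in a given presentation is EXPSPACE-hard \cite{MM,KoM}.
\item[(Q5)] For each $n$ there are a presentation with $O(n)$ coordinates and relations, and vectors $w_0,w_1$, with the following properties. The sides of the relations and $w_0,w_1$ have size $O(1)$, the vector $w_0$ covers $w_1$, and every $w\ge w_1$ connected to $w_0$ has size at least $2^{2^n}$ \cite[Lemmas 6 and 8]{MM}.
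\item[(Q6)] Reduced Gr\"obner bases over $\mathbb Q$ can be computed in exponential work space \cite{KuM}. The existence of a real zero can be decided in polynomial space \cite{Can}.
\end{enumerate}

\section{Necessary and sufficient conditions for toric steady states}\label{sec:criterion}

We state two conditions. The first characterizes binomiality (Theorem~\ref{thm:binomial}), and together they characterize the existence of positive toric steady states (Theorem~\ref{thm:main}). For $D\in\N$, put
\[
J_D=\operatorname{span}_\R\{x^\alpha f_i:|\alpha|\le D,\ 1\le i\le s\},
\qquad
K_D=\{v\in\R^m: v\cdot\Psi\in J_D\}^\perp .
\]
To compute $K_D$, take the kernel of the coefficient matrix of the $x^\alpha f_i$ and keep only the coordinates that belong to complexes. We have $\ker\Sigma=K_0\supseteq K_1\supseteq\cdots$.

\begin{condition}[in degree $D$]\label{cond:1}
There are nonzero vectors $b^1,\dots,b^d\in\ker\Sigma$, with $d\ge0$, whose supports $I_1,\dots,I_d$ are pairwise disjoint and whose span contains $K_D$.
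\end{condition}

Let $I_0$ be the set of indices outside $I_1\cup\dots\cup I_d$. For $D=0$ and $I_0=\emptyset$, this is \cite[Condition 3.1]{PDSC}. If the condition holds in one degree, it holds in all larger degrees. The orthogonal complement of the $b^j$ is spanned by the coefficient vectors of
\begin{equation}\label{eq:binomials}
x^{y_i}\quad(i\in I_0),\qquad
b^j_k\,x^{y_i}-b^j_i\,x^{y_k}\quad(i,k\in I_j,\ i\ne k,\ 1\le j\le d).
\end{equation}

No search over partitions is needed to test the condition. Take a matrix whose rows span $K_D$, and sort its nonzero columns into classes of proportional columns. For the $j$-th class, let $\hat b^j\in\R^m$ be a vector supported on that class whose entries are the proportionality factors.

\begin{lemma}\label{lem:test}
The following are equivalent.
\begin{enumerate}
\item[(a)] Condition~\ref{cond:1} holds in degree $D$.
\item[(b)] Each $f_i$ is a real linear combination of binomials in $J_D$ whose monomials are among $x^{y_1},\dots,x^{y_m}$.
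\item[(c)] $\Sigma\,\hat b^j=0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (a), the row space of $\Sigma$ lies in $\{b^1,\dots,b^d\}^\perp$, which lies in $K_D^\perp$. So the $f_i$ are linear combinations of the polynomials \eqref{eq:binomials}, and these belong to $J_D$. This gives (b). A vector in $K_D^\perp$ with at most two nonzero entries is a relation among at most two columns of our matrix, so it is orthogonal to every $\hat b^j$. Hence (b) implies (c). The span of the $\hat b^j$ always contains $K_D$, so (c) implies (a).
\end{proof}

\begin{theorem}\label{thm:binomial}
The ideal $J$ is binomial if and only if Condition~\ref{cond:1} holds in some degree. In that case the polynomials \eqref{eq:binomials} generate $J$, and their linear span contains every $f_i$.
\end{theorem}

\begin{proof}
Sufficiency and the last assertion were shown in the preceding proof. Suppose that $J$ is binomial. By (Q1), each term of $f_i$ has a normal form with at most one term. Terms with normal form zero lie in $J$. Group the other terms by the monomial in their normal form. Since $f_i$ has normal form zero, so does the sum of each group, and this sum is therefore a linear combination of binomials in $J$ formed from the monomials of the group. The finitely many binomials obtained lie in $J_D$ for large $D$. Now apply Lemma~\ref{lem:test}.
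\end{proof}

The second condition is the one in \cite[Conditions 3.4 and 3.6]{PDSC}, applied to our vectors $b^j$.

\begin{condition}\label{cond:2}
For the vectors in Condition~\ref{cond:1}, the set $I_0$ is empty, the nonzero entries of each $b^j$ share a sign, and the linear system
\[
(y_i-y_k)\cdot\lambda=\ln\bigl(b^j_i/b^j_k\bigr)\qquad(i,k\in I_j,\ 1\le j\le d)
\]
has a solution $\lambda\in\R^s$.
\end{condition}

\begin{theorem}[Characterization of positive toric steady states]\label{thm:main}
Consider a chemical reaction system of rank $\rho$ and molecularity $\nu$, and put
\[
D(\rho,\nu,c)=2^{(4\rho\nu)^4\,2^c}.
\]
The following are equivalent.
\begin{enumerate}
\item[(a)] The system has toric steady states and a positive steady state.
\item[(b)] Conditions~\ref{cond:1} and~\ref{cond:2} hold in some degree.
\item[(c)] Conditions~\ref{cond:1} and~\ref{cond:2} hold in degree $D(\rho,\nu,\rho)$.
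\end{enumerate}
Suppose that they hold. Let $x^*$ be a positive steady state, and let $c$ be the rank of the lattice $L$ generated by the $y_i-y_k$ with $i,k\in I_j$, $1\le j\le d$. Then the positive steady state locus is
\[
\{x\in\R^s_{>0}:\ln x-\ln x^*\in L^\perp\},
\]
its codimension $c$ is at most $\rho$, and both conditions already hold in degree $D(\rho,\nu,c)$.
\end{theorem}

\begin{proof}[Proof, except for the degree bound]
Assume Condition~\ref{cond:1}. The polynomials \eqref{eq:binomials} generate $J$. They can vanish at a positive point only if $I_0=\emptyset$ and the entries of each $b^j$ share a sign. In that case their positive zeros are the points $x$ for which $\ln x$ solves the system in Condition~\ref{cond:2}. Thus, for any choice of the $b^j$, that condition is equivalent to the existence of a positive steady state, and the locus is as stated. With Theorem~\ref{thm:binomial}, this proves that (a) and (b) are equivalent.

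The gradients at $x^*$ of the elements of $J$ span a space of dimension $c$, as one sees from \eqref{eq:binomials}. Since $J$ has $\rho$ generators, $c\le\rho$. It remains to prove that (a) implies Condition~\ref{cond:1} in degree $D(\rho,\nu,c)$. This is done in Section~\ref{sec:upper}.
\end{proof}

\begin{remark}
For fixed $\rho$ and $\nu$, the matrices in (c) have size polynomial in $s$. If $J$ is binomial but has no positive zero, we only have the classical bound: Hermann's theorem \cite[Appendix]{MM}, applied to \eqref{eq:binomials}, gives Condition~\ref{cond:1} in degree $\nu+(s\nu)^{2^s}$.
\end{remark}

If \cite[Theorem 3.19]{PDSC} applies with multipliers of degree at most $D$, then Condition~\ref{cond:1} holds in degree $D$. To see this, restrict the kernel basis of the enlarged system to the complexes, discard zero vectors, and add a unit vector for each complex whose monomial does not occur. The next example, adapted from one in \cite[\S2]{CK}, shows that the converse fails even for $D=1$.

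\begin{example}
Give the reactions
\[
Y\to X+Y,\quad X\to0,\quad 2X\to3X+Z,\quad 2Y\to X+2Y+Z,\quad X+Z\to0
\]
arbitrary rate constants $k_1,\dots,k_5$. With $g=k_3x^2+k_4y^2-k_5xz$, we have
\[
\dot x=k_1y-k_2x+g,\qquad \dot y=0,\qquad \dot z=g.
\]
The binomials $k_1y-k_2x$, $k_1^2y^2-k_2^2x^2$, and $(k_3+k_4k_2^2/k_1^2)x^2-k_5xz$ lie in $J_1$, and their span contains the right-hand sides. They have a common positive zero, so both conditions hold in degree $1$.

On the other hand, no enlargement by monomial multiples spans a space with a basis of binomials. The parts of highest degree in such a space are multiples of $g$, so $g$ would divide a nonzero binomial. This is impossible because the Newton polytope of $g$ is a triangle.
\end{example}

\section{The degree bound does not depend on the number of species}\label{sec:upper}

We first bound the syzygies of a few pure binomials. We then use the fact that $J$ is generated near each point by $\rho$ binomials, and glue the resulting local identities with the Nullstellensatz.

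\subsection{Syzygies of pure binomials}

\begin{proposition}\label{prop:syz}
Let $g_j=x^{u_j}-x^{v_j}$, $1\le j\le k$, be pure binomials of degree at most $\nu$. Suppose that the lattice $L$ generated by the $u_j-v_j$ has rank at most $c$. Then the syzygy module of $g_1,\dots,g_k$ over $\C[x]$ is generated by vectors whose entries involve only the variables of the $g_j$ and have degree at most $4k(18c^2\nu^2)^{2^c}$.
\end{proposition}

The first two steps of the proof adapt Rackoff's method \cite{Rac}. They use the thin vectors of K\"unnemann \emph{et al.}\ \cite{KMSSW}, and the idea of Czerwi\'nski \emph{et al.}\ \cite{CGOSZ} of replacing the number of coordinates by a rank. Related arguments for reversible systems appear in \cite{Ler}. The Steinitz lemma is used as in integer programming \cite{EW}.

\begin{proof}
Let $\Gamma$ be the graph of the presentation $u_j\sim v_j$. Identify the edge $(\alpha,j)$ with $x^\alpha$ times the $j$-th unit vector. The syzygies are then the cycle space of $\Gamma$, which is spanned by closed walks. We will write each closed walk as a sum of closed walks of small diameter. Distances are taken in the maximum norm. Put $\theta=18c^2\nu^2$ and
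\[
T_0=1,\qquad N_{r+1}=9c\nu T_r,\qquad T_{r+1}=2c\nu N_{r+1}T_r .
\]
Then $\theta T_r=\theta^{2^r}$ and $T_0+\dots+T_c\le2T_c$.

\smallskip
\emph{Step 1: thin vertices.}
Define the \emph{rank} of $F\subseteq\{1,\dots,s\}$ to be the rank of the projection of $L$ to $\Z^F$. This is the rank function of a matroid, and we use its flats and closures. At most $2c\nu$ single coordinates have rank one, since at most $c$ of the vectors $u_j-v_j$ span $L\otimes\mathbb Q$.

Let $\Gamma_F$ be the graph of the presentation projected to $\N^F$. Walks in $\Gamma$ project to $\Gamma_F$. Conversely, a walk of length $\ell$ in $\Gamma_F$ starting at $w|_F$ lifts to a walk starting at $w$, provided that $w_i\ge\ell\nu$ for all $i\notin F$.

Let $F$ have rank $r$. Call $w\in\N^F$ \emph{thin} if
\[
S_j(w)=\{i\in F:w_i<N_j\}
\]
has rank at least $j$ for $1\le j\le r$. For thin $w$ we can choose independent coordinates $i_1,\dots,i_r$ with $w_{i_j}<N_j$. These coordinates and their values determine $w$ within its connected component. So each component of $\Gamma_F$ has at most $\prod_{j=1}^r(2c\nu N_j)=T_r$ thin vertices.

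\smallskip
\emph{Step 2: moving away from the coordinate hyperplanes.}
Let $w\in\N^s$ and let $F$ be a flat of rank $r$. Call the pair $(F,w)$ \emph{admissible} if $w_i\ge N_{r+1}$ for all $i\notin F$. Call it \emph{terminal} if, in addition, every vertex in the component of $w|_F$ in $\Gamma_F$ is thin. The pair with $F=\{1,\dots,s\}$ is always admissible.

Suppose that $(F,w)$ is admissible but not terminal. A shortest walk from $w|_F$ to a vertex that is not thin has length at most $T_r$. It lifts to a walk from $w$ to some $w'$ with $w'_i\ge N_{r+1}-\nu T_r\ge N_r$ for $i\notin F$. Let $j\le r$ be least such that $S_j(w'|_F)$ has rank less than $j$. The closure $F'$ of this set has rank $j-1$, and $w'_i\ge N_j$ for all $i\notin F'$. Thus $(F',w')$ is admissible and has smaller rank. By repeating this, we reach a terminal pair from any vertex.

All terminal pairs in one component of $\Gamma$ have the same flat. Indeed, let $(F,w)$ and $(F',w')$ be two of them, with ranks $r\le r'$. Then $w|_{F'}$ is thin, so the set $\{i\in F':w_i<N_{r+1}\}$ has rank at least $\min(r+1,r')$. This set lies in $F\cap F'$. Hence $r'=r$, and both flats equal its closure.

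Fix a component $\mathcal C$ of $\Gamma$, with flat $F$ of rank $r$. It projects into a component of $\Gamma_F$ with at most $T_r$ vertices. Fix one of these vertices, $o$, and put $\beta=2\nu T_r$. From a terminal pair, fewer than $T_r$ further steps bring the projection to $o$. So each $w\in\mathcal C$ is joined, by a walk of length at most $2T_c$, to a vertex $w^*$ with
\begin{equation}\label{eq:deep}
w^*|_F=o,\qquad w^*_i\ge N_{r+1}-\nu T_r\ge(3c+1)\beta\quad(i\notin F).
\end{equation}
Fix one such walk for each $w$.

\smallskip
\emph{Step 3: walks along segments.}
The \emph{displacement} of a walk in $\Gamma_F$ is the signed sum of the vectors $u_j-v_j\in\Z^s$ over its edges. The displacements of closed walks at $o$ form a subgroup $\Lambda\subseteq L$ whose elements vanish on $F$. A spanning tree shows that $\Lambda$ is generated by the displacements of closed walks at $o$ of length at most $2T_r$. Call these displacements \emph{short}; they have norm at most $\beta$. All the vertices $w^*$, for $w\in\mathcal C$, lie in one coset $\Lambda^*$ of $\Lambda$.

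We claim that two points $p,p'\in\Lambda^*$ whose coordinates outside $F$ are at least $(2c+1)\beta$ are joined by a walk in $\Gamma$ that stays within $(2c+1)\beta$ of the segment $[p,p']$. Write $p'-p=z_1+\dots+z_n$ with each $z_i$ short. Apply (Q3) to the vectors $z_i-(p'-p)/n$, which have norm at most $2\beta$. After reordering, all the points $p+z_1+\dots+z_i$ are within $2c\beta$ of the segment. Their coordinates outside $F$ are therefore at least $\beta$, and the closed walks defining the $z_i$ lift one after another. This proves the claim. Fix one such walk for each pair $(p,p')$, taking the trivial walk when $p=p'$.

\smallskip
\emph{Step 4: contracting a closed walk.}
Let $w_0,w_1,\dots,w_\ell=w_0$ be the vertices of a closed walk in $\mathcal C$, and put $\tau=\nu T_c$. Consecutive vertices $w_i^*$ are at distance at most $(4T_c+1)\nu\le5\tau$. Put
\[
\pi_{i,t}=(1-t/M)\,w_i^*+(t/M)\,w_0^*\qquad(t=0,\dots,M),
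\]
with $M$ so large that $\pi_{i,t}$ and $\pi_{i,t+1}$ are always at distance at most $\tau$.

The real span of $\Lambda$ has a basis of short vectors. Hence we can round each $\pi_{i,t}$ to a point $p_{i,t}\in\Lambda^*$ at distance at most $c\beta$, in such a way that equal points are rounded equally and points of $\Lambda^*$ stay fixed. By \eqref{eq:deep}, Step 3 applies to all the $p_{i,t}$. Join neighbours in this grid by the walks of Step 3.

We have $p_{i,0}=w_i^*$, $p_{i,M}=w_0^*$, and $p_{\ell,t}=p_{0,t}$. In the cycle space, the given walk is therefore the sum of the closed walks through $w_i,w_{i+1},w_{i+1}^*,w_i^*$ and the closed walks around the squares of the grid. Each of these lies in a ball of radius
\[
6\tau+(3c+1)\beta\le14c\tau .
\]
The exponents $\alpha$ of its edges thus differ by at most $28c\tau+\nu\le29c\tau$ in each coordinate. They agree outside the at most $2k\nu$ coordinates that occur in the $g_j$. After removing the common monomial factor, we obtain a syzygy in those variables of degree at most $58kc\nu^2T_c\le4k\theta^{2^c}$.
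\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Assume (a). If $J=0$, then Condition~\ref{cond:1} holds in degree $0$, so let $c\ge1$. Rescale the variables so that $x^*=(1,\dots,1)$; this changes no degrees. Up to scalars, the polynomials \eqref{eq:binomials} now form a set $\mathcal B$ of pure binomials of degree at most $\nu$. Renumber so that $f_1,\dots,f_\rho$ span the same space as $f_1,\dots,f_s$. Each $f_i$ is a linear combination of $\mathcal B$. By Lemma~\ref{lem:test}, it suffices to show that $\mathcal B\subseteq J_{D(\rho,\nu,c)}$. We may work over $\C$ and take real parts at the end.

Split the variables as $x=(x',x'')$, where $x'$ consists of the $a$ coordinates on which $L$ is not identically zero. Then $1\le a\le2c\nu$. Every element of $\mathcal B$ is a monomial in $x''$ times a binomial in $x'$, so it is homogeneous for the multigrading by the exponents of $x''$. Put
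\[
q=\rho\nu,\quad E=8\rho(18q^2)^{2^c},\quad E_1=(4q)^{2\nu}E,\quad e=3\rho E_1,\quad N=\rho^2+2q+1 .
\]

\smallskip
\emph{Step 1. For every $\xi\in\C^a$ there are $g_1,\dots,g_\rho\in\mathcal B$ and $h\in\C[x']$, with $h(\xi)\ne0$ and $\deg h\le E_1$, such that each $hg$, $g\in\mathcal B$, is a combination of $g_1,\dots,g_\rho$ with coefficients of degree at most $2E_1$.}

Let $\mathfrak m$ be the maximal ideal of the point $(\xi,0)$. Since $\dim J/\mathfrak mJ\le\rho$, Nakayama's lemma gives $g_1,\dots,g_\rho\in\mathcal B$, possibly with repetitions, that generate $J_{\mathfrak m}$. For $g\in\mathcal B$, some syzygy of $(g,g_1,\dots,g_\rho)$ has its first entry outside $\mathfrak m$. The same must be true of one of the generators in Proposition~\ref{prop:syz}, and these have degree at most $E$. Its component in the multidegree of $g$ is an identity
\begin{equation}\label{eq:local}
h_g\,g=\sum_j r_jg_j,\qquad h_g\in\C[x'],\quad h_g(\xi)\ne0,\quad \deg h_g,\ \deg r_j\le E .
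\end{equation}

Let $X$ consist of $x'$ and the variables of $g_1,\dots,g_\rho$, so that $|X|\le3q$. Write $g$ as a monomial in the variables outside $X$ times a pure binomial $\bar g$ in $X$. Setting the variables outside $X$ equal to $1$ in \eqref{eq:local} gives an identity of the same kind for $\bar g$. There are at most $(3q+1)^{2\nu}\le(4q)^{2\nu}$ different $\bar g$. Choose one identity for each, and let $h$ be the product of the multipliers on their left-hand sides. The resulting coefficients for $hg$ have degree at most $E_1+\nu\le2E_1$.

\smallskip
\emph{Step 2. For every $\xi\in\C^a$ there is $H_\xi\in\C[x']$ of degree at most $e^{N+3}$ such that $H_\xi(\xi)\ne0$ and $H_\xi\,\mathcal B\subseteq J_{e^{N+3}}$.}

By Step 1 we can write
\[
hf_i=\sum_{j=1}^\rho U_{ij}\,g_j,\qquad \deg U_{ij}\le2E_1\qquad(1\le i\le\rho).
\]
Let $M$ be the matrix with $\rho$ columns obtained from $U$ by appending, as rows, the generating syzygies of $g_1,\dots,g_\rho$ from Proposition~\ref{prop:syz}. Since $g_j\in J$, we have $g_j=\sum_ir_if_i$ for some polynomials $r_i$, of unknown degree. Multiplying by $h$ shows that $h$ times the $j$-th unit vector differs from a combination of the rows of $U$ by a syzygy. It therefore lies in the row module of $M$. Consequently $M$ has rank $\rho$ at every point where $h\ne0$.

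The maximal minors of $M$ are polynomial expressions in at most $N-1$ quantities: the $\rho^2$ entries of $U$ and the at most $2q$ variables of the $g_j$. Treat these quantities for a moment as independent indeterminates. In $N-1$ indeterminates, a finite family of polynomials has the same zero set as $N$ general linear combinations of its members. (Each new general combination lowers the dimension of the part of the zero set that lies outside the zero set of the family.) Substituting back, we obtain linear combinations $\Delta_1,\dots,\Delta_N$ of the maximal minors such that $h$ vanishes at all their common zeros. They have degree at most $2\rho E_1\le e$.

The entries of $M\,(g_1,\dots,g_\rho)^t$ are $hf_1,\dots,hf_\rho$ and zeros. Cramer's rule therefore gives $\Delta_kg_j\in J_e$ for all $k$ and $j$. By Step 1, $\Delta_k\,hg\in J_{2e}$ for all $g\in\mathcal B$.

Apply (Q2) to the $N+1$ polynomials $\Delta_1,\dots,\Delta_N,1-th$, where $t$ is a new variable. Substitute $t=1/h$ and clear denominators. With $\mu=2e^{N+1}$, this gives
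\[
h^\mu=\sum_k R_k\Delta_k,\qquad \deg R_k\le\mu(1+E_1)\le\mu e .
\]
Put $H_\xi=h^{\mu+1}$. Then $\deg H_\xi\le(\mu+2)e$ and $H_\xi\,\mathcal B\subseteq J_{(\mu+2)e}$. Since $(\mu+2)e\le e^{N+3}$, the claim follows.

\smallskip
\emph{Step 3: gluing.}
The polynomials $H_\xi$ have no common zero in $\C^a$, and the same holds for some finite subfamily. By (Q2) in the $a$ variables $x'$, we have $1=\sum r_\xi H_\xi$ with $\deg r_\xi\le2e^{(N+3)a}$. Multiplying by the elements of $\mathcal B$ gives $\mathcal B\subseteq J_D$ for $D=e^{(N+4)a}$.

Finally, $N+4\le8\rho q$ and $a\le2q$. Also
\[
e=24\rho^2(4q)^{2\nu}(18q^2)^{2^c}\le(5q)^{2+2\nu+2^{c+1}}\le(5q)^{4\nu2^c}\le2^{12q\nu2^c}.
\]
Hence $\log_2D\le192\,q^42^c\le(4q)^42^c$, as required. \qed

\section{Lower bounds for systems with toric steady states}\label{sec:lower}

We now show that the growth of $D(\rho,\nu,c)$ cannot be avoided, even for networks of a simple kind.

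\subsection{Results}
Consider the following two classes of networks:
\begin{enumerate}
\item[(R)] reversible bimolecular networks of deficiency one;
\item[(C)] conservative bimolecular networks of deficiency at most two.
\end{enumerate}

\begin{theorem}\label{thm:hard}
\
\begin{enumerate}
\item[(i)] Deciding whether a chemical reaction system with rational rate constants has toric steady states is EXPSPACE-complete. It remains so in each of the classes \textup{(R)} and \textup{(C)}, even for networks that always have a positive steady state and for which the answer does not depend on the rate constants.
\item[(ii)] There is a constant $\varepsilon>0$ such that each of the two classes contains, for every $n$, a network on $O(n)$ species with the following property. For all rate constants the system has toric steady states and a positive steady state, but Condition~\ref{cond:1} fails in every degree below $\varepsilon\,2^{2^n}-1$.
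\end{enumerate}
\end{theorem}

By the space hierarchy theorem, (i) rules out any test that runs in polynomial space. It does so equally for the questions whether a network has toric steady states for all, for generic, or for some rate constants.

For $1\le c\le\rho$, consider the systems of rank at most $\rho$ and molecularity at most $\nu$ that have toric steady states and a nonempty positive steady state locus of codimension at most $c$. Let $D^*(\rho,\nu,c)$ be the least degree in which all of them satisfy Condition~\ref{cond:1}.

\begin{corollary}[Optimality of the degree bound]\label{cor:optimal}
Fix $\nu\ge2$ and let $\rho\to\infty$. Then $\log\log D^*(\rho,\nu,\rho)=\Theta(\rho)$. If $\nu\ge4$, then, uniformly for $1\le c\le\rho$,
\[
\log\log D^*(\rho,\nu,c)=\Theta(c+\log\rho).
\]
\end{corollary}

We do not determine the implied constants, or the best dependence on $\nu$.

\subsection{From presentations to networks}
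Take a presentation and vectors $w_0,w_1$, with $w_1\ne0$. We regard its coordinates as species and modify it in three steps. The first step records a history, as in reversible computation \cite{Ben}.
\begin{enumerate}
\item Replace each relation $y\sim y'$ by $y\sim y'+H$ and $y'\sim y+H'$, using two new species $H,H'$ for each relation.
\item For class (C) only, add copies of a new species $O$ to the smaller side of each relation until both sides have the same size. Then add a species $B$ and the relation $B+O\sim B$, and replace $w_0$ by $w_0+B$.
\item Repeatedly introduce a new species $C$ with a relation $C\sim C_1+C_2$, and use it to abbreviate the sum $C_1+C_2$ of two existing species elsewhere. Continue until $w_0$, $w_1$, and the sides of all relations have size at most two, leaving $B+O\sim B$ unchanged. Large coefficients are handled by repeated doubling. Finally add species $A,T$ and relations $A\sim w_0$, $T\sim w_1$.
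\end{enumerate}
This takes polynomial time. Call the resulting presentation $\mathcal P$.

In $\mathcal P$, the species $A$ covers $T$ if and only if $w_0$ covers $w_1$ in the original presentation. Indeed, an original walk can be followed in $\mathcal P$: histories accumulate, and $B$ supplies copies of $O$ when needed. For the converse, let $\pi$ be the additive map that expands all abbreviations and deletes $O$, $B$, and the history species. It sends connected vectors to connected vectors, and it sends $A$ and $T$ to the original $w_0$ and $w_1$.

Turn each relation $y\sim y'$ of $\mathcal P$ into the pair of reactions $y\rightleftarrows y'$. The only exception is $B+O\sim B$, for which we use the pair
\[
B+O\to2B,\qquad B\to O
\]
from Shinar and Feinberg \cite{SF}. In every pair the reaction vectors are opposite, and the source complexes are the two sides of the relation.

The reaction vectors, one from each pair, are linearly independent, and so are the differences $y-y'$. After steps (1) and (2) this holds because each ordinary relation has its own history species. Each operation in step (3) adjoins a vector with a new coordinate and adds multiples of it to the other vectors, which preserves independence.

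Complete the network with six new species $U,V,P,Q,Z,Z'$ and the reactions
\begin{equation}\label{eq:gadget}
\begin{gathered}
T+U\rightleftarrows T+V,\qquad A+U\rightleftarrows P,\qquad A+V\rightleftarrows Q,\\
P+Z\rightleftarrows P+Z',\qquad Q+Z\rightleftarrows Q+Z'.
\end{gathered}
\end{equation}
Call this bimolecular network $G$. The only dependence among its pairs is that the last two have the same reaction vectors, so there are $\rho+1$ pairs.

The number $m-l$ is at most the number of edges of the underlying undirected graph. Without step (2), $G$ is reversible and has $\rho+1$ such edges. Its deficiency is then exactly one, since the last two pairs form distinct components with the same reaction vectors. With step (2), there are $\rho+2$ edges, so the deficiency is at most two. In this case $G$ is conservative: give weight one to $U,V,Z,Z'$ and to the species present after step (2), and give every other species the weight of the complex that it abbreviates.

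\begin{lemma}\label{lem:gadget}
For every choice of rate constants on $G$, the following hold.
\begin{enumerate}
\item[(a)] There is a positive steady state.
\item[(b)] If $A$ covers $T$ in $\mathcal P$, then $J$ is binomial.
\item[(c)] If Condition~\ref{cond:1} holds in degree $D$, then $A$ is connected in $\mathcal P$ to a vector $w\ge T$ with $|w|\le2D+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lowercase letters denote concentrations. By the independence of the reaction vectors, the $f_i$ span the same space as the net rates of the pairs, with the last two net rates added together. Apart from this sum, the net rates are binomials with coefficients of opposite signs and linearly independent exponent differences. A positive rescaling of the variables makes them pure, up to scalars. So we may assume that the $f_i$ span the same space as the pure binomials $g_j$ of $\mathcal P$ together with
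\[
t(u-v),\qquad p-au,\qquad q-av,\qquad g=p(k_1z-k_2z')+q(k_3z-k_4z'),
\]
where $k_1,\dots,k_4>0$.

(a) Take $z'=(k_1+k_3)/(k_2+k_4)$ and all other coordinates equal to $1$.

(b) If $A$ covers $T$, then $a$ is congruent to a multiple of $t$ modulo the $g_j$. Hence $p-q$ lies in the ideal generated by the $g_j$, $t(u-v)$, $p-au$, and $q-av$. We may therefore replace the generator $g$ by the binomial $(k_1+k_3)pz-(k_2+k_4)pz'$.

(c) By Lemma~\ref{lem:test}, $g$ is a linear combination of binomials in $J_D$ formed from complexes. One of them involves $pz$. So $pz-\lambda x^y\in J_D$ for some complex $y\ne P+Z$, and $\lambda>0$ by (a). Apply the substitution
\[
\varphi:\quad t\mapsto0,\quad p\mapsto au,\quad q\mapsto av .
\]
It yields
\[
\varphi(pz-\lambda x^y)=\sum_jh_j\,\varphi(g_j)+h\,a\bigl(u(k_1z-k_2z')+v(k_3z-k_4z')\bigr),
\]
with $\deg h_j\le2D$. Regard both sides as polynomials in $u,v,z,z'$, and let $h_0$ be the constant term of $h$. Let $W$ be the span of the $x^\alpha\varphi(g_j)$, where $x^\alpha$ runs over the monomials of degree at most $2D$ in the species of $\mathcal P$. The only complexes that contain $Z$ are $P+Z$ and $Q+Z$. Comparing the coefficients of $uz$ and of $vz$ therefore gives
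\[
a\equiv k_1h_0a,\qquad -\eta\lambda a\equiv k_3h_0a\pmod W,
\]
where $\eta=1$ if $y=Q+Z$ and $\eta=0$ otherwise. Thus $(k_3+\eta\lambda k_1)a\in W$, and so $a\in W$. Since $\varphi(g_j)\equiv g_j$ modulo $t$, we obtain
\[
a=\sum_jh_j'g_j+t\,h',\qquad\deg h'_j\le2D .
\]

Let $\mathcal C$ be the set of vectors that can be reached from $A$ along edges $(\alpha,j)$ with $|\alpha|\le2D$. Consider the linear functional that sums the coefficients of the monomials $x^w$, $w\in\mathcal C$. It vanishes on each $h'_jg_j$ and equals $1$ on $a$, so it is nonzero on $th'$. Hence some $w\in\mathcal C$ satisfies $w\ge T$. All elements of $\mathcal C$ have size at most $2D+2$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:hard} and Corollary~\ref{cor:optimal}}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(i) The problem is in EXPSPACE by (Q1) and (Q6). By Lemma~\ref{lem:gadget} and Theorem~\ref{thm:binomial}, a system on $G$ has toric steady states if and only if $w_0$ covers $w_1$, whatever the rate constants. Hardness now follows from (Q4).

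(ii) Apply the construction to the presentation in (Q5). The network has $O(n)$ species, and $\pi$ increases sizes by at most a constant factor $C$. Parts (a) and (b) of Lemma~\ref{lem:gadget} give positive toric steady states. If Condition~\ref{cond:1} holds in degree $D$, take $w$ as in part (c). Then $\pi(w)\ge w_1$ and $\pi(w)$ is connected to $w_0$. Hence $C(2D+2)\ge|\pi(w)|\ge2^{2^n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
The upper bounds follow from Theorem~\ref{thm:main}. The networks in Theorem~\ref{thm:hard}(ii) have $c\le\rho=O(n)$. This gives a lower bound linear in $c$ for large $c$, and in particular proves the first assertion.

It remains to show that $D^*(n+1,4,1)\ge2^n-1$. We use a variant of the standard examples for the effective Nullstellensatz (see \cite{Kol}). Give rate constant $1$ to each of the reactions
\begin{gather*}
0\rightleftarrows Z,\qquad X_n+W\rightleftarrows X_n+W+Z,\\
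3X_i\to4X_i,\qquad Z+3X_i\to Z+2X_i\qquad(1\le i\le n),\\
X_{i-1}+X_i\to X_{i-1},\qquad Z+X_{i-1}+X_i\to Z+X_{i-1}+2X_i\qquad(2\le i\le n).
\end{gather*}
This network has rank $n+1$ and molecularity $4$. With $x_0=0$, its equations are
\[
\dot z=(1-z)(1+x_nw),\qquad \dot x_i=(1-z)\,x_i(x_i^2-x_{i-1}),\qquad \dot w=0 .
\]
The cofactors of $1-z$ have no common complex zero, so $J=\langle1-z\rangle$ and $c=1$.

Suppose that Condition~\ref{cond:1} holds in degree $D$. By Lemma~\ref{lem:test}, $J_D$ contains a binomial that is formed from complexes and has a nonzero constant term. It vanishes on $z=1$, so it is a scalar multiple of $1-z$. Dividing by $1-z$ gives
\[
1=h\,(1+x_nw)+\sum_ih_i\,x_i(x_i^2-x_{i-1}),\qquad\deg h\le D .
\]
Map to $\R[t,w]/\langle t^{2^n}\rangle$ by $x_i\mapsto t^{2^{n-i}}$ and $z\mapsto0$. The sum vanishes, so $h$ maps to the inverse $\sum_{k<2^n}(-tw)^k$ of $1+tw$. Comparing degrees in $w$ gives $D\ge2^n-1$.
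\end{proof}

\begin{remark}
For the networks $G$, the equation $t(u-v)=0$ forces $p=q$ at every positive steady state. The positive steady state locus thus has a monomial parametrization whether or not $J$ is binomial. The difficulty in Theorem~\ref{thm:hard} lies in the structure of $J$ along the coordinate hyperplanes, which the set-theoretic tests of \cite{GIRSW,FH} do not have to determine.
\end{remark}

\end{document}
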